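\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\title[Hilbert functions of finite subschemes]{Hilbert functions of finite subschemes of $\PP^1\times\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
To every system of polynomial equations with integer coefficients we attach a numerical function. It is the Hilbert function of a zero-dimensional subscheme of $\PP^1\times\PP^1$ over an algebraically closed field if and only if the system has a solution in that field. Hence the set of these Hilbert functions depends on the characteristic, and recognizing its members is as hard as solving polynomial equations. We also give a Hilbert function of a subscheme which belongs to no reduced set of points.
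\end{abstract}

\section*{Introduction}
Let $K$ be an algebraically closed field and let $S=K[x_0,x_1,y_0,y_1]$ be the bigraded coordinate ring of $Q=\PP^1\times\PP^1$. A finite subscheme $Y\subset Q$ with saturated ideal $I_Y$ has the Hilbert function
$$H_Y(i,j)=\dim_K(S/I_Y)_{(i,j)}.$$
Our subject is the problem of characterizing the functions which arise in this way.

For $\PP^n$ the problem was solved in \cite{GEMARO}. The answer is given by Macaulay's inequalities. It does not depend on $K$, and it is the same for reduced and for arbitrary subschemes. For $Q$ the problem goes back to Giuffrida, Maggioni and Ragusa \cite{GIMARA}, who found necessary conditions and settled the arithmetically Cohen--Macaulay case (see also \cite{GUVT2}). The eventual values of $H_Y$ were determined for points in \cite{VT} and for fat points in \cite{GUVT1}. Sufficient conditions are given in \cite{BOMA}, and further results on arbitrary subschemes in \cite{MA1} and \cite{MA2}. For arbitrary bigraded quotients of $S$ there is a numerical characterization \cite{FA}, but for finite subschemes the problem has remained open.

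We show that no answer of Macaulay's type exists. Given a finite system $\Sigma$ of polynomial equations over $\mathbb{Z}$, we compute in polynomial time a function $H_\Sigma$ such that, for every $K$,
$$H_\Sigma=H_Y\text{ for some finite subscheme }Y\subset Q\iff\Sigma\text{ has a solution in }K.$$
This is Theorem \ref{main}. No assumption is made on the scheme structure of $Y$. It follows that no criterion can be independent of the characteristic, and that none can be checked in polynomial time unless $\mathrm{P}=\mathrm{NP}$. The same holds for every product of two or more projective spaces.

The function $H_\Sigma$ forces $Y$ to have large parts on certain curves of bidegree $(2,2)$ and on certain lines $\PP^1\times\{z_r\}$. It also forces linear equivalences on the curves, and these give equations for the $z_r$. The main difficulty is that for a non-reduced $Y$ the $z_r$ may coincide, in which case the equations say nothing. We exclude this by means of three automorphisms of $\PP^1$ of orders $2$, $3$ and $5$.

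Several of the tools are classical. We treat the strands $(I_Y)_{(i,\ast)}$ as modules over $K[y_0,y_1]$ and reduce modulo a general $(1,0)$-form, as is done for partial regularities in \cite{ARCRNE} and \cite{RO}. Lemma \ref{factor} is a theorem of Davis type (compare \cite{BIGEMI}), and Lemma \ref{window} contains a part of Lazard's structure theorem \cite{LA}. The use of torsion line bundles on $(2,2)$-curves is familiar from Poncelet's theorem \cite{GRHA}. The idea of encoding equations by configurations is that of von Staudt and Mn\"ev \cite{MN}.

In the last section we show that, in contrast to $\PP^n$, subschemes of $Q$ have strictly more Hilbert functions than reduced sets of points.

\section{Preliminaries}
Let $\pi\colon Q\to\PP^1$ be the projection to the $y$-line. Its fibres $L_b$ are called \emph{rows}, and the fibres of the other projection are called \emph{columns}. We write $p_Z\in K[y]$ for an equation of an effective divisor $Z$ on $\PP^1$. A form is \emph{primitive} if its curve contains no row. The \emph{graph} of $\phi\in\PGL_2(K)$ is the curve $\{(\phi(b),b)\}$, which has bidegree $(1,1)$. We set $\eta=\Oc_Q(1,-1)$ and $a_+=\max\{a,0\}$.

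For a finite subscheme $Y$ and $i\geq0$ let
$$\Ec_i=\pi_*\Ic_Y(i,0)\subset K[x]_i\otimes\Oc_{\PP^1}.$$
This is a direct sum of $i+1$ line bundles, and $H^0(\Ec_i(j))=(I_Y)_{(i,j)}$. Hence
\begin{equation}\label{rr}
H_Y(i,j)=-\deg\Ec_i-h^1(\Ec_i(j)).
\end{equation}
With $h(j)=h^0(\Ec_i(j))$, the number of summands $\Oc(-j)$ of $\Ec_i$ is $h(j)-2h(j-1)+h(j-2)$. For a primitive form $G$ let $\Ec_i^G\subset\Ec_i$ be the subsheaf of sections divisible by $G$. It is saturated in $\Ec_i$.

If $Y$ has length $s$, then $H_Y(i,j)$ does not change when $i$ or $j$ is increased beyond $s-1$. For questions of complexity, a Hilbert function is given by its $s\times s$ table of values.

Let $X$ be a finite set of points and $X_b=X\cap L_b$. Then $\Ec_i$ consists of the sections whose value at each $b$ vanishes on $X_b$. By \eqref{rr} we get, as in \cite{VT},
\begin{equation}\label{border}
H_X(i,j)=\sum_b\min\{|X_b|,i+1\}\quad\text{for }j\geq|X|-1.
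\end{equation}
The analogous formula holds for columns.

In every characteristic, the involutions in $\PGL_2(K)$ are the classes of the non-scalar invertible matrices of trace zero. A map which exchanges two points is an involution. Therefore, for four distinct points, there is exactly one involution which exchanges the first two and the last two.

\section{The bundles $\Ec_i$}
A gap in the splitting type of $\Ec_i$ is always caused by a curve.

\begin{Lemma}\label{factor}
Let $g\leq a<a'$. Suppose that for all $a\leq i\leq a'$ exactly $g$ summands of $\Ec_i$ have degree $<-j$. Then there is a primitive form $G$ of $x$-degree $g$ such that, for all these $i$, the sum of the other summands is $\Ec_i^G$.
\end{Lemma}
\begin{proof}
Let $k$ be the function field of the $y$-line and let $U_i\subset k[x]_i$ be the generic fibre of the sum in question. It is spanned by $(I_Y)_{(i,j)}$. So $x_0U_i+x_1U_i\subset U_{i+1}$, and $u=\dim U_i=i+1-g$.

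Let $i<a'$ and write $U_i=GU'$, where $U'\subset k[x]_\mu$ has no common factor. On $\PP^1_k$, the kernel of $U'\otimes\Oc\to\Oc(\mu)$ is a sum of $u-1$ line bundles of negative degree, with total degree $-\mu$. The space $U'$ has at least $2u-(u+1)$ independent linear syzygies, so all these degrees are $-1$. Hence $\mu=u-1$ and $U_i=Gk[x]_{i-g}$. By dimension also $U_{i+1}=Gk[x]_{i+1-g}$. Now clear denominators in $G$, and use that a direct summand is saturated.
\end{proof}

If the lemma applies to two values $j>j'$ on a common interval, then the form for $j$ divides the form for $j'$.

Define divisors $Z_i$ on $\PP^1$ by requiring that $Z_0+\dots+Z_i$ is the cycle of the finite length sheaf $(K[x]_i\otimes\Oc)/\Ec_i$. Then $\deg Z_i=\deg\Ec_{i-1}-\deg\Ec_i$ is determined by $H_Y$. For a set of points $X$, the divisor $Z_i$ is the sum of the $b$ with $|X_b|>i$.

Let $G$ and $F$ be primitive forms of bidegrees $(g,g')$ and $(e,e')$, and let $D$ be the curve $F=0$. For an effective divisor $Z$ on $\PP^1$ we set
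$$\Kc_Z=(\Ic_Y:p_ZG)\,\Oc_D .$$
This ideal has finite colength. If $Z'\leq Z$, then $\Kc_{Z'}\subset\Kc_Z$, and the quotient is annihilated by $p_{Z-Z'}$.

\begin{Lemma}\label{window}
One has $Z_0\geq Z_1\geq\dots\geq0$. If $i\geq a+g+e-1$ and $Z_a=Z_i=Z$, then
$$\Ec_i^G/\Ec_i^{GF}\cong\pi_*\Kc_Z(i-g,-g'-\deg Z).$$
\end{Lemma}
\begin{proof}
Let $O$ be the local ring of a point $b\in\PP^1$, with uniformizer $\tau$. Choose a general affine coordinate $x$. Then $Y$ is given by an ideal $I\subset O[x]$, we may take $F$ and $G$ monic, and the stalk of $\Ec_i$ is the module $I_{\leq i}$ of elements of degree at most $i$. The coefficients of $x^i$ in $I_{\leq i}$ form an ideal $(\tau^{\mu_i})$. Here $\mu_i$ is the multiplicity of $b$ in $Z_i$, and $\mu_{i-1}\geq\mu_i$.

We claim that $\tau^{\mu_i}$ divides all elements of $I_{\leq i}$. This is clear for $i=0$. Let $f,f'\in I$ have leading terms $\tau^{\mu_i}x^i$ and $\tau^{\mu_{i-1}}x^{i-1}$. By induction $\tau^{\mu_{i-1}}$ divides $f'$ and $\tau^{\mu_{i-1}-\mu_i}f-xf'$. So $\tau^{\mu_i}$ divides $f$, and the claim follows.

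Let $\mu=\mu_a=\mu_i$ and $J=I:\tau^\mu G$. By the claim, the stalk of $\Ec_i^G$ is $\tau^\mu GJ_{\leq i-g}$, and $J$ contains a monic polynomial $f$ of degree $a$. Dividing by $fF$, we see that every element of $J$ is congruent modulo $F$ to an element of $J_{\leq a+e-1}$. Thus division by $p_ZG$ and restriction to $D$ map $\Ec_i^G$ onto the right-hand side. The kernel is $\Ec_i^{GF}$.
\end{proof}

For sets of points we need the quotient also outside this range.

\begin{Lemma}\label{reduced}
Let $Y=X$ be a set of points and $i'=i-g\geq e-1$. Let $X'$ be the set of points of $X$ where $G\neq0$, and let $f_b\in K[x]$ be an equation of $X'_b$. Then $\Ec_i^G/\Ec_i^{GF}$ is the sheaf of those sections of $\pi_*\Oc_D(i',-g')$ whose value at each $b$ lies in the restriction of $f_bK[x]_{i'-|X'_b|}$ to $D\cap L_b$.
\end{Lemma}
\begin{proof}
Division by $G$ identifies $\Ec_i^G$ with the sheaf of sections of $K[x]_{i'}\otimes\Oc(-g')$ whose value at each $b$ is divisible by $f_b$. The map $K[x]_{i'}\otimes\Oc\to\pi_*\Oc_D(i',0)$ is surjective, and the assertion follows.
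\end{proof}

\section{Curves of bidegree $(2,2)$}
Let $D$ be the curve of a primitive form $F$ of bidegree $(2,2)$. From $0\to\Oc_Q(-2,-2)\to\Oc_Q\to\Oc_D\to0$ we get $\chi(\Oc_D)=0$ and
\begin{equation}\label{lin}
H^0(\Oc_D(1,0))=K[x]_1,\qquad H^0(\Oc_D(0,1))=K[y]_1 .
\end{equation}

\begin{Lemma}\label{graphs}
Let $D=\Gamma+\Gamma'$, where $\Gamma,\Gamma'$ are the graphs of $\phi\neq\phi'$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The line bundles of degrees $(0,0)$ on $\Gamma,\Gamma'$ form a group $\mathbb{G}_m$ or $\mathbb{G}_a$. The map $P\mapsto\Oc_D(P)$ identifies $\Gamma\setminus\Gamma'$ with the coset of line bundles of degrees $(1,0)$.
\item The order of $\eta|_D$ equals the order of $\phi^{-1}\phi'$.
\item If $\Lc$ has degrees $(d,d-1)$, then $\pi_*\Lc=\Oc(d-1)\oplus\Oc(d-2)$. If $\Lc$ has degrees $(d,d)$, then $\pi_*\Lc=\Oc(d)\oplus\Oc(d-2)$ for $\Lc\cong\Oc_D(0,d)$, and $\pi_*\Lc=\Oc(d-1)^2$ otherwise.
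\end{enumerate}
\end{Lemma}
\begin{proof}
The scheme $T=\Gamma\cap\Gamma'$ has length $2$. A line bundle of given degrees is determined by a gluing unit on $T$, up to a scalar. The unit for $\Oc_D(P)$ is the restriction of the linear form vanishing at $P$, and linear forms restrict isomorphically to $T$. This gives (i).

Let $A$ be a matrix for $\phi^{-1}\phi'$. The unit for $\eta$ is, up to inversion, the element $\theta\in\Oc_T$ with $Ay=\theta y$. If $A$ is diagonalizable, the values of $\theta$ are the two eigenvalues. If $A$ is a unipotent Jordan block, then $\theta=1+\epsilon$ in $K[\epsilon]/(\epsilon^2)$. In both cases $\theta^\mu$ is a scalar if and only if $A^\mu$ is. This proves (ii).

For (iii) use $0\to\Oc_\Gamma(d-2)\to\Lc\to\Lc|_{\Gamma'}\to0$. In the first case its direct image splits. In the second case only the two stated types are possible. The first of them occurs exactly if $\Lc(0,-d)$ has a non-zero section, and such a section vanishes nowhere.
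\end{proof}

In the next two lemmas $D$ may be reducible or non-reduced.

\begin{Lemma}\label{period}
Let $\Fc$ be a twist of an ideal of $\Oc_D$ of finite colength, and let $q\in\{2,3,5\}$. Suppose that, for $12$ consecutive integers $\mu$, the bundle $\pi_*(\Fc\otimes\eta^\mu)$ is $\Oc\oplus\Oc(-2)$ if $q\mid\mu$, and $\Oc(-1)^2$ if $q\nmid\mu$. Then $\Fc\cong\Oc_D$, and $\eta|_D$ has order $q$.
\end{Lemma}
\begin{proof}
Let $\mu$ be a multiple of $q$ in the interior of the interval. A non-zero section of $\Fc\otimes\eta^\mu$ generates a subsheaf $\Oc_{D'}$. Since $\Fc$ has no subsheaf of finite length, $D'$ is a non-zero divisor with $D'\leq D$.

Suppose that $D'\neq D$. Then $D'$ has $x$-degree $1$ and contains no row, so $D'\cong\PP^1$. One of $\eta^{\pm1}$ has a section on $D'$. This contradicts $H^0(\Fc\otimes\eta^{\mu\pm1})=0$. Thus $\Oc_D\subset\Fc\otimes\eta^\mu$. The quotient has finite length and Euler characteristic $0$, so it is zero.

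The interior of the interval contains two consecutive multiples of $q$. Hence $\eta^q|_D$ and $\Fc$ are trivial. The bundle $\eta|_D$ is not trivial, because $\Fc\otimes\eta^{\mu+1}$ has no section.
\end{proof}

We say that $(z,z')$ is a \emph{column section} of $D$ if $F(a,y)$ is a non-zero multiple of $p_zp_{z'}$ for some $a\in\PP^1$. We allow $z=z'$.

\begin{Lemma}\label{inv}
If $\eta^2|_D$ is trivial, then there is $\sigma\in\PGL_2(K)$ with $\sigma^2=1$ such that $\sigma(z)=z'$ for all column sections $(z,z')$ of $D$.
\end{Lemma}
\begin{proof}
Consider $0\to\Oc_Q(0,-4)\to\Oc_Q(2,-2)\to\eta^2|_D\to0$. The induced map on $H^1$ is the contraction $K[y]_2^*\to K[x]_2$ with $F$, and by assumption it has a kernel. So there is a non-zero functional $\beta$ on $K[y]_2$ which kills all $F(a,y)$.

View $\beta$ as a symmetric bilinear form on $K[y]_1$. It is non-degenerate, since otherwise all $F(a,y)$ would have a common linear factor. Write $\beta(v,v')=\det(Av,v')$. Then $A$ is invertible of trace zero, and $\beta(p_z,p_{z'})=0$ means that $Ap_z$ is proportional to $p_{z'}$.
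\end{proof}

The following lemma will keep rows apart.

\begin{Lemma}\label{apart}
Let $E$ be the curve of a primitive form of $x$-degree $3$. Let $D_1,D_2,D_3\leq E$ be curves of bidegree $(2,2)$ on which $\eta$ has the orders $2,3,5$. Then there is no $z$ such that $(z,z)$ is a column section of all three curves.
\end{Lemma}
\begin{proof}
The $D_\kappa$ are distinct. So the $\Gamma_\kappa=E-D_\kappa$ are three distinct irreducible curves of $x$-degree $1$, and $E$ is their sum. The sum of any two of them has $y$-degree $2$. Hence $\Gamma_\kappa$ is the graph of some $\phi_\kappa\in\PGL_2(K)$. By \ref{graphs} the maps $\phi_2^{-1}\phi_3$, $\phi_3^{-1}\phi_1$, $\phi_1^{-1}\phi_2$ have the orders $2,3,5$, and their product is $1$.

If $z$ existed, all three maps would fix it. Their derivatives at $z$ would be roots of unity of coprime orders with product $1$, hence all equal to $1$. The first two maps would then be translations of $\PP^1\setminus\{z\}$ of orders $2$ and $3$. This is impossible in any characteristic.
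\end{proof}

Such three graphs exist over every $K$. Let $\zeta^4+\zeta^3+\zeta^2+\zeta+1=0$ and
\begin{equation}\label{triple}
\phi_1^{-1}=\begin{pmatrix}1&\zeta\\-\zeta^{-1}&0\end{pmatrix},\qquad
\phi_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\phi_3=1 .
\end{equation}
Then $\phi_2$, $\phi_1^{-1}$ and $\phi_1^{-1}\phi_2$ are non-scalar of determinant $1$, with traces $0$, $1$ and $\zeta+\zeta^{-1}$. So their orders in $\PGL_2(K)$ are $2$, $3$ and $5$.

\section{Equations and involutions}
We translate a system of equations into conditions on distinct points of a line.

\begin{Proposition}\label{staudt}
From a system $\Sigma$ over $\mathbb{Z}$ one can compute in polynomial time an integer $n_0$ and sextuples $1\leq r_1<\dots<r_6\leq n_0$ such that, for every $K$, the following are equivalent:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\Sigma$ has a solution in $K$.
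\item There are distinct points $z_1,\dots,z_{n_0}\in\PP^1$ such that for each sextuple some involution maps $z_{r_1},z_{r_3},z_{r_5}$ to $z_{r_2},z_{r_4},z_{r_6}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
After adding unknowns, we may assume that all equations have the form $u=1$, $u+v=w$ or $uv=w$. In three steps we replace $\Sigma$ by conditions on symbols, which are always to be realized by distinct points.

\emph{Step 1.} We use conditions $(a_1,\dots,a_4)\sim(b_1,\dots,b_4)$, meaning that some element of $\PGL_2(K)$ maps the first quadruple to the second. Introduce symbols $\infty,0,1$ and normalize them to be these points. Then $(\infty,0,1,a)\sim(\infty,0,b,c)$ says that $ab=c$, and $(\infty,0,c,a)\sim(\infty,c,0,b)$ says that $a+b=c$.

Replace each unknown $u$ by a sum $u'+u''+u'''$ of three symbols. For each quadratic monomial which now occurs, add a symbol and the condition defining it. Every equation takes the form $\sum_{l=1}^h\epsilon_l\mu_l=0$, with signs $\epsilon_l$ and symbols $\mu_l$. For this equation add symbols $s_1,\dots,s_h$ and $v_0,\dots,v_{3h-1}$, put $v_{3h}=v_0$, and require the successive differences of the $v_l$ to be
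$$s_1,\ \epsilon_1\mu_1,\ s_2,\ \epsilon_2\mu_2,\ \dots,\ s_h,\ \epsilon_h\mu_h,\ -s_1,\ \dots,\ -s_h .$$
A realization clearly solves $\Sigma$.

Conversely, take a solution of $\Sigma$ and regard all $u',u'',s_l,v_0$ as indeterminates. The finite symbols become polynomials over $K$, and it suffices to show that these are distinct. The monomials are distinct and non-zero by unique factorization. Two of the $v_l$ of the same equation differ by a sum of consecutive terms of the above list, not including the last one. If such a sum contains both $s_l$ and $-s_l$, then it contains $s_h$ but not $-s_h$. So it either involves some $s_l$ or is a single $\pm\mu_l$, and it is not zero. All other pairs of symbols are distinguished by the indeterminates $s_l$ and $v_0$.

\emph{Step 2.} We use conditions saying that one involution exchanges each pair in a given family of pairs. Replace $(a_l)\sim(b_l)$ by eight new symbols $c_l,c_l'$ and the three families $\{a_l,c_l\}$, $\{c_l,c'_l\}$ and $\{c'_l,b_l\}$, where $1\leq l\leq4$. These imply the old condition.

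Conversely, let $g(a_l)=b_l$. For a general involution $\sigma_1$ the points $c_l=\sigma_1(a_l)$ are different from all points used so far. Then $g'=g\sigma_1$ maps $c_l$ to $b_l\neq c_l$. Let $V$ be the two-dimensional space of matrices $A$ with $\tr A=\tr g'A=0$. Its general member is invertible, since the conic $\det=0$ in the plane of trace zero matrices contains no line.

Let $v$ be a vector representing $c_l$. If $\tr A=0$ and $Av=0$, then $A=\lambda v\det(v,\cdot)$ and $\tr g'A=\lambda\det(v,g'v)$. So $A\mapsto Av$ is an isomorphism $V\to K^2$. Hence, for general $A\in V$, the points $c'_l=A(c_l)$ are new. The involutions $\sigma_1$, $A$ and $g'A$ serve for the three families.

\emph{Step 3.} For each family add four symbols $e_1,\dots,e_4$, numbered in this order before all old symbols. For each pair $\{a,b\}$ of the family, with $a$ numbered before $b$, take the sextuple $(e_1,e_2,e_3,e_4,a,b)$. The first four points determine the involution, so these sextuples imply the condition of the family. Conversely, choose $e_1,e_3$ general and let $e_2,e_4$ be their images under the involution.
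\end{proof}

\section{The function $H_\Sigma$}
We first fix combinatorial data which depend only on $\Sigma$. The terminology anticipates the proof of \ref{exist}.

\emph{Lists and pairs.} Set $n=n_0+9$ and add $8$ to all entries of the sextuples of \ref{staudt}. Adjoin the quadruples
\begin{equation}\label{guard}
(r_0,r,r',n),\qquad r_0\in\{1,2,4,5,7,8\},\quad 9\leq r<r'<n .
\end{equation}
Let $A_1,\dots,A_k$ be all these lists, and set $m=2k+3$. The numbers $1,\dots,m$ are called \emph{curves}. We consider the following \emph{pairs} of curves, each with a list and an order $q$.
\begin{itemize}
\item For $1\leq t\leq k$, the pair $P_t=\{2t+2,2t+3\}$ has the list $A_t$ and the order $2$.
\item For $\kappa=1,2,3$, the pair $P^\kappa=\{1,2,3\}\setminus\{\kappa\}$ has the list $(3\kappa-2,3\kappa-1)$. The orders are $2,3,5$ respectively.
\end{itemize}
The first and second, third and fourth, and fifth and sixth entries of a list are its \emph{couples}.

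\emph{Marked rows.} Set $\omega=m+12$ and $\Lambda=4\omega$. For each $r\in\{1,\dots,n\}$ other than $3$ and $6$ there is one marked row of \emph{level} $r$. Each of the levels $3$ and $6$ has $3\Lambda+2$ marked rows. Rows are \emph{attached} to curves as follows.
\begin{itemize}
\item For each pair $\{\gamma<\gamma'\}$ and each couple $(r,r')$ of its list, the row of level $r$ is attached to $\gamma$ and the row of level $r'$ to $\gamma'$.
\item In level $3$, there are $\Lambda+1$ rows attached to the curves $1,2$, and $2\Lambda+1$ rows attached to $1,3$.
\item In level $6$, there are $\Lambda+1$ rows attached to the curves $2,3$, and $2\Lambda+1$ rows attached to $1,2$.
\end{itemize}

\emph{Numbers.} Let $R$ be the number of marked rows, and set
$$B=2m+R+2,\qquad w_r=2B^3+r\omega,\qquad\Delta=w_{n+1}+B,\qquad\nu_t=(m-t)\Delta .$$
Let $N_1=\nu_0-\Lambda$ and $N_2=N_3=\nu_0$, and let $N_\gamma=\nu_t$ for $\gamma\in P_t$. Let $a_\gamma(r)$ be $N_\gamma$ plus the number of rows of level $\leq r$ attached to $\gamma$. Counting gives
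\begin{equation}\label{tie}
a_\gamma(3\kappa-3)=a_\kappa(3\kappa-3)+\Lambda\qquad\text{for both }\gamma\in P^\kappa .
\end{equation}
Define
$$\delta(i)=\sum_\gamma N_\gamma+\sum\min\{w_r,i+1\},$$
where the second sum runs over the marked rows and $r$ is the level. Let $s$ be the eventual value of $\delta$, and set $M=Bs$. Note that $s\leq(m^2+R)\Delta\leq B^2\Delta$.

\emph{Degrees.} Let $i\geq B$. Put $\kappa=1$ if $i<w_3$, put $\kappa=2$ if $w_3\leq i<w_6$, and put $\kappa=3$ if $i\geq w_6$. The \emph{blocks} for $i$ are, in this order,
$$P^\kappa,\ \{\kappa\},\ P_1,\ \dots,\ P_k .$$
Fix a block, and let $g$ be the number of curves in earlier blocks. Consider a row of level $r$ which is attached to $h$ of those curves. It is \emph{closed} if $w_r-h>i-g$. It is \emph{critical} if $w_r-h=i-g$ and the block is a pair to which the row is not attached. For $\gamma$ in the block set
$$d_\gamma=i-2g-N_\gamma-\#\{\text{marked rows which are closed or attached to }\gamma\}.$$
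The \emph{degree} of the block $\{\kappa\}$ is $d_\kappa$. For a pair $\{\gamma,\gamma'\}$ of order $q$, the numbers $d_\gamma$ and $d_{\gamma'}$ differ by at most $1$. Let $d$ be their maximum, and let $l$ be the number of couples in the list of the pair of which neither row is closed. Start with the two numbers
\begin{equation}\label{types}
\begin{array}{ll}
d,\ d-2&\text{if }d_\gamma=d_{\gamma'}\text{ and }q\mid i-g-l,\\
d-1,\ d-1&\text{if }d_\gamma=d_{\gamma'}\text{ and }q\nmid i-g-l,\\
d-1,\ d-2&\text{if }d_\gamma\neq d_{\gamma'} .
\end{array}
\end{equation}
For each critical row, lower the currently larger number (either one, if they are equal) by $1$. The result is the two \emph{degrees} of the pair. Altogether we obtain $m$ degrees $e_1(i),\dots,e_m(i)$.

\emph{The function.} Let $f$ be the total number of couples. Set
$$H_0(i,j)=\begin{cases}
\delta(i)-\sum_{\gamma=1}^m(-e_\gamma(i)-j-1)_+&\text{if }i,j\geq B,\\
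\delta(i)&\text{if }i<B,\\
s-f&\text{if }i\geq B,\ j=0,\\
s&\text{if }i\geq B,\ 0<j<B,
\end{cases}$$
$$H_\Sigma(i,j)=\min\{(i+1)(j+1),\ H_0(i,j)+M\}.$$

\begin{Lemma}\label{gaps}
Let $i\geq B$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The degrees of $P_t$ lie in $[i-\nu_t-B,\,i-\nu_t+B]$. The same holds for $P^\kappa$ and $\{\kappa\}$ with $t=0$. If $w_0\leq i<w_{n+1}$, they lie strictly between $-\nu_t$ and $-\nu_{t+1}$.
\item The degrees of each block are smaller than those of all later blocks.
\item There is an integer $j_\kappa$ such that, for all $w_{3\kappa-3}\leq i<w_{3\kappa}$, the degrees of $P^\kappa$ are $<-j_\kappa$ and $d_\kappa\geq-j_\kappa$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) follows from $g\leq m$ and $\Lambda\leq B$, since each marked row lowers a degree by at most $1$. As $\Delta>2B$, it remains to compare $P^\kappa$ with $\{\kappa\}$.

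Let $a$ be the left side of \eqref{tie}, let $c$ be the number of rows of level $>3\kappa-3$, and let $o$ be the number of those among them which are not closed for $P^\kappa$. The degrees of $P^\kappa$ are at most $i-a-c+o$.

A row of level $3\kappa-3$ which is not attached to $\kappa$ is attached to both curves of $P^\kappa$. So it is not closed for $\{\kappa\}$, and neither is any row of lower level. The $o$ rows above have distinct levels and are not attached to $\kappa$, and at most one of them is closed for $\{\kappa\}$. Therefore
$$d_\kappa\geq i-a-c+o+\Lambda-5 .$$
This proves (ii). In the range of (iii) we have $0\leq o\leq2$, and $i$ varies by less than $3\omega$. Since $\Lambda-5>3\omega+1$, part (iii) follows.
\end{proof}

By (i), the function $H_\Sigma$ does not change when $i$ or $j$ is increased beyond $s+M-1$. Its table has polynomial size and is computable in polynomial time.

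\begin{Proposition}\label{exist}
If $\Sigma$ has a solution in $K$, then $H_\Sigma$ is the Hilbert function of a set of points in $Q$.
\end{Proposition}
\begin{proof}
\emph{The curves.} Take $z_9,\dots,z_{n-1}$ from \ref{staudt}, and $\phi_1,\phi_2,\phi_3$ from \eqref{triple}. Choose $z_1,z_4,z_7,z_n$ general. For $P^\kappa=\{\gamma<\gamma'\}$ define $z_{3\kappa-1}$ by $\phi_{\gamma'}(z_{3\kappa-1})=\phi_\gamma(z_{3\kappa-2})$. All these points are distinct. So for each $t$ there is an involution $\sigma_t$ which exchanges the couples of $A_t$. Choose $\phi_{2t+2}$ general, and set $\phi_{2t+3}=\phi_{2t+2}\sigma_t$.

Let $\Gamma_\gamma$ be the graph of $\phi_\gamma$. For a block, let $D$ be the union of its graphs. By \ref{graphs}, the order of $\eta|_D$ is the order of the pair whenever the block is a pair.

\emph{The points.} For $r\neq3,6$ the marked row of level $r$ is $L_{z_r}$. The rows of levels $3$ and $6$ are new rows. We form a set $X_0$ from three kinds of points:
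\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item the intersection of each marked row with each $\Gamma_\gamma$ to which it is attached;
\item $N_\gamma$ points on each $\Gamma_\gamma$, all in different unmarked rows;
\item further points on the marked rows, lying on no $\Gamma_\gamma$, such that each row of level $r$ has $w_r$ points in all.
\end{enumerate}
The two points given by a couple form the intersection of $D$ with a column. The choices can be made so that no other two points share a column, and so that no point lies on two graphs.

We impose one more condition on each pair. For $P_t$ consider the divisor on $D$ of the points of kind (b). For $P^\kappa$ consider the divisor on $D$ of the points of kind (b) and the points in rows of level $\leq3\kappa-3$. In both cases it has the same degree $a$ on the two components, and we require that
\begin{equation}\label{class}
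\text{this divisor belongs to }|\Oc_D(0,a)| .
\end{equation}
By \ref{graphs}(i) this is one equation in $\mathbb{G}_m$ or $\mathbb{G}_a$. We solve it by moving three points on one component. For $P^1$ and $P_t$ we move points of kind (b). Then, for $P^2$, we move three rows of level $3$ attached to $1,2$. Finally, for $P^3$, we move three rows of level $6$ attached to $2,3$. Any two of the three positions can be prescribed generically, so the open conditions above are preserved.

\emph{The bundles.} Let $i\geq B$. For a block let $F$ be the equation of $D$, and let $G$ be the product of the equations of the earlier blocks. We claim that the summands of $\Ec_i^G/\Ec_i^{GF}$ have the degrees of the block. By \ref{reduced} this sheaf is cut out in $\pi_*\Oc_D(i-g,-g)$ by the following conditions.
\begin{itemize}
\item A closed row requires vanishing on its whole intersection with $D$.
\item A critical row $L_b$ requires the value at $b$ to be proportional to $f_b$.
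\item Any other row requires vanishing at its points of $X_0\cap D$.
\end{itemize}
Without the critical rows we get $\pi_*\Lc$, for a line bundle $\Lc$ of degree $d_\gamma$ on $\Gamma_\gamma$. This settles the block $\{\kappa\}$. For a pair with $d_\gamma=d_{\gamma'}$, condition \eqref{class} shows that $\Lc\cong\eta^{i-g-l}\otimes\Oc_D(0,d)$, since each of the $l$ couples contributes a column. So \ref{graphs} gives the types \eqref{types}.

For a critical row, $f_b$ is a unit on the length two scheme $D\cap L_b$. The line which it spans moves injectively with the last point of kind (c) in that row. Requiring the value at $b$ to lie in a line lowers the larger degree of a rank two bundle by $1$, for all lines but at most one. Each row is critical for only finitely many blocks and values of $i$. So the claim holds if these last points are chosen general, one row after the other.

Let $W$ be the equation of the union of all graphs. By \ref{gaps}(ii) the relevant groups $\Ext^1$ vanish, and $\Ec_i/\Ec_i^W=\bigoplus_\gamma\Oc(e_\gamma(i))$. The multiples of $W$ and of the equations of all marked rows form a subsheaf $\Oc(-m-R)^{i+1-m}$ of $\Ec_i^W$ of finite colength. Hence $H^1(\Ec_i^W(j))=0$ for $j\geq B$. Now \eqref{rr} gives $H_{X_0}(i,j)=H_0(i,j)$ for $i,j\geq B$. By \eqref{border} and its analogue for columns, the same holds if $\min\{i,j\}<B$ and $\max\{i,j\}\geq s$. In the remaining bidegrees $(i+1)(j+1)\leq M$.

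Finally, add $M$ general points to $X_0$. Each of them lowers the dimension of every non-zero component of the ideal by $1$. Indeed, only the finitely many minimal bidegrees of such components have to be considered. The resulting set has the Hilbert function $H_\Sigma$.
\end{proof}

\section{Subschemes with Hilbert function $H_\Sigma$}
We now recover a solution from an arbitrary subscheme.

\begin{Proposition}\label{sound}
If $H_\Sigma=H_Y$ for a finite subscheme $Y\subset Q$, then $\Sigma$ has a solution in $K$.
\end{Proposition}
\begin{proof}
\emph{The curves.} Let $w_0\leq i<w_{n+1}$ and $j\geq\nu_{k+1}-1$. Then
$$(i+1)(j+1)\geq2B^3\Delta\geq s+M,$$
so $H_Y(i,j)=H_0(i,j)+M$. Taking second differences and using \ref{gaps}(i), we see that the summands of $\Ec_i$ of degree $<-\nu_{k+1}$ are exactly the $\Oc(e_\gamma(i))$.

Apply \ref{factor} with $j=\nu_{t+1}$. We obtain primitive forms $G_0\mid G_1\mid\dots\mid G_k$, where $G_t$ has $x$-degree $2t+3$. For the pair $P_t$ set $G=G_{t-1}$ and $F=G_t/G_{t-1}$. Next apply \ref{factor} with $j=j_\kappa$ on the interval $w_{3\kappa-3}\leq i<w_{3\kappa}$. We obtain a factor $F$ of $G_0$ of $x$-degree $2$. We assign it to the pair $P^\kappa$, together with $G=1$.

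For each pair, and for $i$ in the corresponding interval, the summands of $\Ec_i^G/\Ec_i^{GF}$ have the degrees of that pair. Let $D$ be the curve $F=0$, and let $(g,g')$ be the bidegree of $G$.

\emph{The rows.} By \eqref{rr} we have $\deg\Ec_i=-\delta(i)-M$. Hence $Z_i$ is a constant divisor $Z(r)$ for $w_r\leq i<w_{r+1}$, and its degree $c_r$ is the number of marked rows of level $>r$. For $r\neq3,6$ the difference $Z(r-1)-Z(r)$ is a single point $z_r$. We do not yet know that these points are distinct.

\emph{Claim.} For each pair, $D$ has bidegree $(2,2)$ and $\eta|_D$ has the order $q$ of the pair. Moreover $(z_r,z_{r'})$ is a column section of $D$ for every couple $(r,r')$ of its list.

Let the pair be $\{\gamma,\gamma'\}$. Let $r$ range over $0,\dots,n$ for $P_t$, and over $3\kappa-3,3\kappa-2,3\kappa-1$ for $P^\kappa$. Write $\Kc_r=\Kc_{Z(r)}$. For the $12$ values $w_r+m\leq i<w_{r+1}$, Lemma \ref{window} gives
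\begin{equation}\label{push}
\Ec_i^G/\Ec_i^{GF}\cong\pi_*\Kc_r(i-g,-g'-c_r).
\end{equation}
For these $i$ no row is critical, and the closed rows are those of level $>r$. Thus $d_\gamma=i-2g-a_\gamma(r)-c_r$, and the left side of \eqref{push} has degree $d_\gamma+d_{\gamma'}-2$. This grows by $2$ when $i$ grows by $1$. The degree of the right side grows by the $y$-degree of $F$. So $D$ has bidegree $(2,2)$.

Comparing degrees again, we find that $\Kc_r$ has colength $a_\gamma(r)+a_{\gamma'}(r)+2(g-g')$. Therefore $\Kc_{r-1}/\Kc_r$ is zero if $r$ is not in the list. If $r$ is in the list, it has length $1$ and is supported on $L_{z_r}$.

Let $r$ be the first value of its range, or the second entry of the $l$-th couple. In the former case put $l=0$. Then $a_\gamma(r)=a_{\gamma'}(r)=a+l$, with $a$ independent of $l$. Set
$$\Fc_l=\Kc_r(l,\,a+g-g').$$
Twisting \eqref{push} by $-d_\gamma$ turns its right side into $\pi_*(\Fc_l\otimes\eta^{i-g-l})$. By \eqref{types} we can apply \ref{period}. So $\eta|_D$ has order $q$, and $\Fc_l\cong\Oc_D$.

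Let $(r,r')$ be the $l$-th couple. The inclusion $\Kc_{r'}\subset\Kc_{r-1}$ is a map $\Fc_l(-1,0)\to\Fc_{l-1}$, up to a twist. By \eqref{lin} it is the multiplication by a linear form in $x$. Its cokernel is thus the structure sheaf of the intersection of $D$ with a column. This cokernel has one composition factor on $L_{z_r}$ and one on $L_{z_{r'}}$. The claim follows.

\emph{Conclusion.} By \ref{inv}, for each $t$ there is $\sigma_t$ with $\sigma_t^2=1$ which maps $z_r$ to $z_{r'}$ for all couples $(r,r')$ of $A_t$. Suppose that $z_r=z_{r'}$ for some $9\leq r<r'<n$. For the list $(r_0,r,r',n)$ in \eqref{guard} we get
$$z_{r_0}=\sigma_t(z_r)=\sigma_t(z_{r'})=z_n .$$
Hence $z_1,z_2,z_4,z_5,z_7,z_8$ are all equal to $z_n$. So $(z_n,z_n)$ is a column section of the curves of $P^1$, $P^2$ and $P^3$. These are contained in the curve $G_0=0$, which contradicts \ref{apart}.

Thus $z_9,\dots,z_{n-1}$ are distinct, and by \ref{staudt} the system $\Sigma$ has a solution.
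\end{proof}

Together, \ref{exist} and \ref{sound} give our main result.

\begin{Theorem}\label{main}
Let $\Sigma$ be a finite system of polynomial equations with integer coefficients. The function $H_\Sigma$ is computable in polynomial time, and for every algebraically closed field $K$ the following are equivalent:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\Sigma$ has a solution in $K$.
\item $H_\Sigma$ is the Hilbert function of a finite subscheme of $\PP^1_K\times\PP^1_K$.
\item $H_\Sigma$ is the Hilbert function of a finite set of points in $\PP^1_K\times\PP^1_K$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{char}
Let $T$ be a finite set of primes. There is a function which is the Hilbert function of a finite subscheme of $Q$ exactly when the characteristic of $K$ belongs to $T$. There is another one for which this holds exactly when the characteristic does not belong to $T$.
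\end{Corollary}
\begin{proof}
Let $c$ be the product of the primes in $T$, and use the equations $c=0$ and $cu=1$.
\end{proof}

\begin{Corollary}\label{hard}
Fix $K$. Deciding whether a table is the Hilbert function of a finite subscheme of $Q$ is equivalent, under polynomial time many-one reductions, to deciding whether a system of polynomial equations over $\mathbb{Z}$ has a solution in $K$. In particular it is NP-hard.
\end{Corollary}
\begin{proof}
One reduction is \ref{main}. For the other, note that a subscheme of length $s$ lies in an affine chart. It is therefore given by two commuting $s\times s$ matrices $A,A'$ and a cyclic vector $v$. Then $H_Y(i,j)$ is the rank of the matrix $C$ with the columns $A^aA'^bv$, where $a\leq i$ and $b\leq j$. The condition $H_Y(s-1,s-1)=s$ says that $v$ is cyclic.

Take these columns as further unknowns. The condition $\operatorname{rank}C=h$ holds if and only if $C=UV$ with inner size $h$ and $U'CV'=1_h$ for suitable matrices $U,V,U',V'$. This gives a system of polynomial size. Finally, Boolean satisfiability is expressed over any field by equations $u^2=u$ and one product for each clause.
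\end{proof}

\begin{Corollary}
Corollary \ref{char} and the NP-hardness in \ref{hard} hold for finite subschemes of $\PP^{n_1}\times\dots\times\PP^{n_c}$, for any fixed $c\geq2$ and $n_1,\dots,n_c\geq1$.
\end{Corollary}
\begin{proof}
Consider the function $(i_1,\dots,i_c)\mapsto H_\Sigma(i_1,i_2)$. Its values on the unit vectors force a subscheme with this Hilbert function to lie in a product of two lines and $c-2$ points. So it occurs if and only if $H_\Sigma$ occurs in $Q$.
\end{proof}

\section{Subschemes and sets of points}
The equivalence of (ii) and (iii) in \ref{main} is a special property of $H_\Sigma$. It fails for Hilbert functions in general.

\begin{Theorem}
For every $K$ there is a finite subscheme $Y\subset Q$ whose Hilbert function is not the Hilbert function of any set of points.
\end{Theorem}
\begin{proof}
Let $D$ be the union of the graphs of the identity and of an involution, and let $F$ be its equation. Take $N=200$ general rows and a further general row $L_b$, with $D\cap L_b=\{P,P'\}$. Let $Y$ be the union of:
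\begin{itemize}
\item the $2N$ points of $D$ in the $N$ rows;
\item $30$ subschemes of length $2$ contained in columns and supported on $L_b$, one at $P$ and the others off $D$;
\item $30$ further simple points of $L_b$, one at $P'$ and the others off $D$.
\end{itemize}
Then $Z_i=2b$ for $2\leq i<30$, $Z_i=b$ for $30\leq i<60$, and $Z_i=0$ for $i\geq60$. For $G=1$ the corresponding ideals of $\Oc_D$ are
$$\Kc_0\cong\Oc_D(0,-N),\qquad\Kc_1=\Kc_0(-P),\qquad\Kc_2=\Kc_0(-P-P')\cong\Oc_D(0,-N-1).$$
Let $3\leq i\leq90$. The summands of $\Ec_i^F$ have degree at least $-4$, and those of $\Ec_i/\Ec_i^F$ have degree at most $i-N$. Hence $\Ec_i$ is the direct sum of these two bundles. By \ref{window}, the quotient is $\pi_*\Kc_r(i,r-2)$ in the three ranges $3\leq i<30$, $31\leq i<60$ and $61\leq i\leq90$, for $r=0,1,2$ respectively.

Suppose that a set of points $X$ has the same Hilbert function. Its divisors $Z_i$ are reduced. So in the three ranges they are $z_1+z_2$, $z_2$ and $0$, with $z_1\neq z_2$. By \ref{factor} and \ref{window} we obtain a curve $D^*$ of $x$-degree $2$ and ideals $\Kc_0^*\supset\Kc_1^*\supset\Kc_2^*$ of $\Oc_{D^*}$, such that
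$$\pi_*\Kc^*_r(i,r-2)\cong\pi_*\Kc_r(i,r-2)$$
in the respective ranges. Comparing degrees shows that $D^*$ has bidegree $(2,2)$ and that both successive quotients have length $1$. They are supported on $L_{z_1}$ and $L_{z_2}$.

By \ref{graphs} and \ref{period} we have $\Kc_0^*\cong\Oc_{D^*}(0,-N)$ and $\Kc_2^*\cong\Oc_{D^*}(0,-N-1)$. By \eqref{lin} the inclusion $\Kc^*_2\subset\Kc^*_0$ is the multiplication by a linear form in $y$. Its cokernel is then supported on a single row, which is a contradiction.
\end{proof}

\end{document}
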